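\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}

\title{The critical H\"older exponent for Lipschitz dependence\\ in stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $dX=AX\,dt+Gb(t,X)\,dt+G\,dW$ in a Hilbert space, with a bounded $\beta$-H\"older drift $b$. Addona, Masiero and Priola gave sufficient conditions for Lipschitz dependence of solutions on the initial datum. We determine the critical exponent $\beta_*$ for this property, for every pair $(A,G)$, by a formula involving only the semigroup and the controllability Gramian. Above $\beta_*$ the Lipschitz estimate holds in all moments, uniformly in time. Below $\beta_*$ it fails for some drift. It follows that the estimate holds for some $\beta<1$ if and only if $(A,G)$ is null controllable with polynomial cost. Above a second exponent $\beta_G\le\beta_*$ we prove pathwise uniqueness without controllability, and we identify the optimal modulus of continuity of the solution map up to logarithms. For stochastic heat and damped beam equations we find the exact range of the Lipschitz estimate, endpoints included.
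\end{abstract}

\section{Introduction}

\subsection{Problem and main result}

Let $H$ and $U$ be real separable Hilbert spaces. We consider
\begin{equation}\label{eq}
dX_t=AX_t\,dt+Gb(t,X_t)\,dt+G\,dW_t,\quad t\in[0,T],\qquad X_0=x\in H.
\end{equation}
Here $A$ generates a strongly continuous semigroup, $G\in L(U;H)$ is nonzero, and $W$ is a cylindrical Wiener process on $U$. The only other standing assumption is the usual one giving continuous paths (Hypothesis \ref{hyp}). For $\beta\in(0,1)$, let $\cC^\beta$ be the space of bounded continuous maps $b:[0,T]\times H\to U$ that are $\beta$-H\"older in $x$, uniformly in $t$.

We say that $(A,G)$ has \emph{property $(L_\beta)$} if for every $b\in\cC^\beta$ there is $c$ such that
\begin{equation}\label{lip}
\sup_{t\le T}\E|X^{x_1}_t-X^{x_2}_t|^2\le c\,|x_1-x_2|^2,\qquad x_1,x_2\in H,
\end{equation}
whenever $X^{x_1},X^{x_2}$ solve \eqref{eq} on the same stochastic basis and with the same noise. This implies pathwise uniqueness. Put
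\[
Q_t=\int_0^te^{sA}GG^*e^{sA^*}ds,\qquad \Gamma(t)=Q_t^{-1/2}e^{tA}.
\]
The operator $\Gamma(t)$ is everywhere defined and bounded exactly when $(A,G)$ is null controllable in time $t$.

Estimate \eqref{lip} is the main theorem of Addona, Masiero and Priola \cite[Theorem 4.2]{AMP}, which follows the work of Da Prato and Flandoli \cite{DF}. It is proved under a hypothesis on a sequence of Kolmogorov equations. That hypothesis is verified in \cite[Section 5]{AMP} when $(A,G)$ is null controllable,
\begin{equation}\label{old}
\int_0^T\|\Gamma(t)\|^{1-\beta}\,\|\Gamma(t)G\|\,dt<\infty,
\end{equation}
and a further Hilbert--Schmidt or summability condition holds.

Addona and Bignamini \cite{AB} obtained Lipschitz estimates under a weaker link between drift and noise, still assuming controllability and a spectral decomposition. For self-adjoint $A$, the summability condition was removed from the uniqueness theory in \cite{ABOS,ABGS}. Lu, Yang and Li \cite{LYL} found the sharp uniqueness threshold for singular perturbations of the one-dimensional heat equation. These four papers allow drifts outside the range of $G$, which we do not. For degenerate equations in finite dimension see \cite{CHM,CH}.

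To our knowledge, the range of $\beta$ for which $(L_\beta)$ holds has not been determined for a general pair. We describe it through a regularization of $\Gamma$ which always exists. For $N\ge1$, $\tau\in(0,1]$ and $h\in H$, set
\[
\Gamma_N(\tau)=(Q_\tau+N^{-2}I)^{-1/2}e^{\tau A},\qquad
m(N,\tau;h)=\Big(\tau\int_0^T|\Gamma_N(\tau)e^{sA}h|^2ds\Big)^{1/2},
\]
and define
\begin{align*}
\beta_*&=\inf\Big\{\beta\ge0:\ \sup_{N,\tau}\ \sup_{|h|\le1}N^{-\beta}m(N,\tau;h)<\infty\Big\},\\
\beta_G&=\inf\Big\{\beta\ge0:\ \sup_{N,\tau}\ \sup_{|u|\le1}N^{-\beta}m(N,\tau;Gu)<\infty\Big\}.
\end{align*}
Since $\|\Gamma_N(\tau)\|\le CN$, we have $0\le\beta_G\le\beta_*\le1$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and let $\beta\in(0,1)$.
\begin{enumerate}[\rm(i)]
\item If $\beta>\beta_*$, then $(L_\beta)$ holds. More precisely, for all $b\in\cC^\beta$ and $p\ge1$,
\[
\E\sup_{t\le T}|X^{x_1}_t-X^{x_2}_t|^p\le c\,|x_1-x_2|^p,\qquad x_1,x_2\in H,
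\]
where $c$ depends on $b$ only through its norm.
\item If $N^{-\beta}m(N,\tau;h)$ is unbounded over $N,\tau$ and $|h|\le1$, in particular if $\beta<\beta_*$, then $(L_\beta)$ fails. There are $b\in\cC^\beta$ of arbitrarily small norm and nonzero $h_n\to0$ such that, for every $p>1$ and any solutions with the same noise,
\[
|h_n|^{-p}\sup_{t\le T}\E|X^{h_n}_t-X^0_t|^p\longrightarrow\infty .
\]
\end{enumerate}
\end{theorem}

One consequence is that the controllability assumed in \cite{AMP} is necessary.

\begin{theorem}\label{control}
Assume Hypothesis \ref{hyp}. Then $(L_\beta)$ holds for some $\beta<1$ if and only if $(A,G)$ is null controllable in every positive time and $\|\Gamma(t)\|=O(t^{-\sigma})$ as $t\to0$, for some $\sigma<\infty$. In that case the infimum $\sigma_*$ of these $\sigma$ satisfies
\begin{equation}\label{sigma}
1-\frac1{\sigma_*}\le\beta_*\le1-\frac1{2\sigma_*}.
\end{equation}
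\end{theorem}

Both bounds are attained, and $\sigma_*$ does not determine $\beta_*$ (Remark \ref{ends}).

The third result describes what replaces \eqref{lip} between $\beta_G$ and $\beta_*$. Let
\[
\widehat m(N,\tau;h)=\Big(\tau\int_0^T1\wedge|\Gamma_N(\tau)e^{sA}h|^2ds\Big)^{1/2},\qquad
\mu_\beta(r)=\sup_{N,\tau}\ \sup_{|h|\le r}N^{-\beta}\widehat m(N,\tau;h).
\]
Let $\omega_\beta(r)$ be the supremum of $(\E|X^{x_1}_t-X^{x_2}_t|^2)^{1/2}$ over $t\le T$, $|x_1-x_2|\le r$ and $b$ in the unit ball of $\cC^\beta$.

\begin{theorem}\label{modulus}
Assume Hypothesis \ref{hyp} and let $\beta_G<\beta<1$. For all $b\in\cC^\beta$ and $x\in H$, equation \eqref{eq} has a pathwise unique strong mild solution. Moreover, there are $c,C>0$ such that
\[
c\,\mu_\beta(r)\le\omega_\beta(r)\le C\,|\log r|^2\mu_\beta(r),\qquad 0<r\le1/2 .
\]
\end{theorem}

We apply these results to the two models of \cite{AMP}.
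\begin{itemize}
\item For the heat equation with $G=(-\Delta)^{-\gamma/2}$, in any dimension, pathwise uniqueness holds for all $\beta>0$. Property $(L_\beta)$ holds if and only if $\beta>\frac{\gamma-1}{\gamma+1}$. In \cite{AMP} one needs $\beta>\frac{\gamma}{\gamma+1}$ and a summability condition on the drift.
\item For the beam equation with damping $\rho\Lambda^\alpha$ and noise $\Lambda^{-\gamma}\dot W$, pathwise uniqueness holds for all $\beta>\frac23$. Property $(L_\beta)$ holds if and only if $\beta>\max\{\frac23,\frac{2\gamma-\alpha}{2\gamma+\alpha}\}$. For small $\alpha$ this corrects a statement of \cite{AMP}; see Remark \ref{correct}.
\end{itemize}

Two questions remain open. For a general pair we do not decide the single value $\beta=\beta_*$, where both outcomes occur (Remark \ref{ends}). We also do not claim that $\beta_G$ is the threshold for pathwise uniqueness alone.

\subsection{Strategy of the proof}

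A H\"older drift is a sum of pieces of size $N^{-\beta}$ that oscillate at frequency $N$. Suppose two solutions differ by $y$. After a time $\tau$, the expected values of such a piece along them differ by about $N^{-\beta}|\Gamma_N(\tau)y|$. The contributions of successive time intervals of length $\tau$ add like martingale differences, and their total is $N^{-\beta}m(N,\tau;h)$.

For the upper bound we expand the difference of the two drifts according to the time lag at which it becomes predictable. This is related to L\^e's stochastic sewing \cite{Le}, used in Hilbert spaces in \cite{ABGS}. We apply the resulting inequality with values in $L^2(0,T;H)$. Thus only the time integral defining $m$ appears, and no operator norm of its integrand.

For the lower bound we use one sinusoid on each time interval, with independent random phases. The difference of two solutions is then exactly a sum of martingale differences, even though the equation is nonlinear. Random drifts with central limit scaling were used by Hess-Childs and Rowan \cite{HR} to disprove pathwise uniqueness in finite dimension. Chen and Hao \cite{CH} test a linear kinetic estimate on sinusoids.

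\subsection{Plan of the paper}

Section \ref{s2} fixes the setting. Section \ref{s3} contains the estimates on transition operators. The upper bounds are proved in Section \ref{s4}. Section \ref{s5} gives the lower bounds and Theorem \ref{control}. The two models are treated in Section \ref{s6}, using the deterministic estimates of Appendix \ref{app}.

\subsection{Notations}

For a function $f$ on $H$ we write $\|f\|_\beta=\|f\|_\infty+[f]_\beta$, where $[f]_\beta$ is the H\"older seminorm. For $b\in\cC^\beta$ we put $\|b\|_\beta=\sup_t\|b(t,\cdot)\|_\beta$. The norms of $L^p(\Omega)$ and $L^p(\Omega;L^2(0,T))$ are $\|\cdot\|_p$ and $\|\cdot\|_{p,2}$. We set $M=\sup_{t\le T+1}\|e^{tA}\|$.

In sums, $N$ runs over $1,2,4,\dots$, while $\tau$ and $r$ run over $1,\frac12,\frac14,\dots$. Positive constants $c,C$ may change from line to line.

We use Burkholder's inequality \cite{Bu} in the following form. If $Z_0,Z_1,\dots,Z_n$ are the initial value and the increments of a Hilbert space valued martingale and $1<p<\infty$, then $\|\sum Z_i\|_p$ and $\|(\sum|Z_i|^2)^{1/2}\|_p$ are comparable, with constants depending only on $p$.

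\section{The abstract equation}\label{s2}

The following assumption, which is the linear part of \cite[Hypothesis 2.1]{AMP} with the trivial case $G=0$ excluded, holds throughout.

\begin{hypothesis}\label{hyp}
The operator $A$ generates a strongly continuous semigroup on $H$, the operator $G\in L(U;H)$ is nonzero, and
$\int_0^Tt^{-\epsilon}\|e^{tA}G\|^2_{L_2(U;H)}dt<\infty$ for some $\epsilon>0$.
\end{hypothesis}

A (weak mild) solution is a continuous adapted process, on a stochastic basis $(\Omega,\F,(\F_t),\P)$ carrying a cylindrical $(\F_t)$-Wiener process $W$, such that
\[
X_t=e^{tA}x+\int_0^te^{(t-s)A}Gb(s,X_s)\,ds+\int_0^te^{(t-s)A}G\,dW_s .
\]
Solutions exist and are unique in law by Girsanov's theorem \cite[Chapter 10]{DZ}. A \emph{pair of solutions} consists of two solutions on the same basis with the same $W$. Pairs exist for any two initial data: take the solutions conditionally independent given $W$. Pathwise uniqueness implies strong existence by the Yamada--Watanabe theorem \cite{On}.

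Let $\Xi^{s,x}$ be the solution with $b=0$ started from $x$ at time $s$, and let $R_tf(x)=\E f(\Xi^{0,x}_t)$. Define $P_{s,t}f(x)=\E[f(\Xi^{s,x}_t)\cE^{s,x}_t]$, where
\[
\cE^{s,x}_t=\exp\Big(\int_s^t\<b(r,\Xi^{s,x}_r),dW_r\>-\frac12\int_s^t|b(r,\Xi^{s,x}_r)|^2dr\Big).
\]

\begin{proposition}\label{markov}
For every solution $X$, every bounded Borel $f$ and $s\le r\le t$, we have $\E[f(X_t)|\F_s]=P_{s,t}f(X_s)$ and $P_{s,r}P_{r,t}=P_{s,t}$.
\end{proposition}

\begin{proof}
By Girsanov's theorem, $\widehat W=W+\int_0^\cdot b(r,X_r)dr$ is an $(\F_t)$-Wiener process under an equivalent measure $\widehat\P$. The process $X$ is the Ornstein--Uhlenbeck process driven by $\widehat W$. The density process of $\P$ with respect to $\widehat\P$ is the stochastic exponential of $\int\<b(r,X_r),d\widehat W_r\>$. The first claim follows from Bayes' formula, since the increments of $\widehat W$ after $s$ are independent of $\F_s$ under $\widehat\P$. Applying it to solutions started at time $s$ gives the second.
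\end{proof}

We also need the control system $z'=Az+Gv$, $z(0)=y$. It can be steered to zero at time $\tau$ if and only if $e^{\tau A}y\in\operatorname{Im}Q_\tau^{1/2}$. The least $L^2$ norm of such a control is $|\Gamma(\tau)y|$; see \cite[Appendix B]{DZ}. The operator $\Gamma_N$ corresponds to the penalized problem.

\begin{lemma}\label{penal}
Let $\zeta=(Q_\tau+N^{-2})^{-1}e^{\tau A}y$. Then
\[
|\Gamma_N(\tau)y|^2=|Q_\tau^{1/2}\zeta|^2+N^{-2}|\zeta|^2=\min_v\Big\{\int_0^\tau|v|^2ds+N^2|z(\tau)|^2\Big\}.
\]
In particular $|\Gamma_N(\tau)y|\le N|e^{\tau A}y|$, and $|\Gamma_N(\tau)y|\le|\Gamma(\tau)y|$ whenever the latter is defined.
\end{lemma}

\begin{proof}
The first equality is immediate. The control $v(s)=-G^*e^{(\tau-s)A^*}\zeta$ has norm $|Q_\tau^{1/2}\zeta|$ and gives $z(\tau)=N^{-2}\zeta$. It therefore satisfies the Euler equation $v(s)+N^2G^*e^{(\tau-s)A^*}z(\tau)=0$ of this convex problem.
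\end{proof}

\section{Ornstein--Uhlenbeck processes and transition operators}\label{s3}

Fix $\beta\in(0,1)$ and put
\[
q_\tau(y)=\sum_NN^{-\beta}\big(1\wedge|\Gamma_N(\tau)y|\big).
\]

\begin{lemma}\label{OU}
For $f:H\to\R$ we have $|R_\tau f(x+y)-R_\tau f(x)|\le4\|f\|_\beta\,q_\tau(y)$.
\end{lemma}

\begin{proof}
Let $\|f\|_\beta\le1$. As in \cite{ABGS}, we use the inf-convolutions
$f_N(x)=\inf_z\{f(z)+N^{1-\beta}|x-z|\}$.
They increase with $N$, have Lipschitz constant at most $N^{1-\beta}$, and satisfy $0\le f-f_N\le N^{-\beta}$. Put $g_1=f_1$ and $g_N=f_N-f_{N/2}$ for $N\ge2$. Then
\[
f=\sum_Ng_N,\qquad\|g_N\|_\infty\le2N^{-\beta},\qquad\operatorname{Lip}g_N\le2N^{1-\beta}.
\]
Write $e^{\tau A}y=Q_\tau\zeta+N^{-2}\zeta$, with $\zeta$ from Lemma \ref{penal}. By the Cameron--Martin theorem and Pinsker's inequality, shifting the centred Gaussian measure of covariance $Q_\tau$ by $Q_\tau\zeta$ changes the integral of $g_N$ by at most $\|g_N\|_\infty|Q_\tau^{1/2}\zeta|$. For the remaining shift we use the Lipschitz bound. Hence
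\[
|R_\tau g_N(x+y)-R_\tau g_N(x)|\le2N^{-\beta}\big(|Q_\tau^{1/2}\zeta|+N^{-1}|\zeta|\big)\le4N^{-\beta}|\Gamma_N(\tau)y| .
\]
The left side is also at most $4N^{-\beta}$. Summing over $N$ proves the lemma.
\end{proof}

\begin{lemma}\label{NL}
Let $b\in\cC^\beta$, let $\tau\le1$ be a power of $2$, and let $s+\tau\le T$. For $f:H\to U$,
\[
|P_{s,s+\tau}f(x+y)-P_{s,s+\tau}f(x)|\le C\|f\|_\beta\Big(q_\tau(y)+\sum_{r<\tau}r^{1/2}q_r(y)\Big),
\]
where $C$ depends only on $M$ and $\|b\|_\beta$.
\end{lemma}

\begin{proof}
By pairing with unit vectors we may assume that $f$ is real. Let $0\le t-s\le1$. The relative entropy between two Girsanov measures is half the expected squared $L^2$ distance of their drifts. Since $|\Xi^{s,x}_r-\Xi^{s,x'}_r|\le M|x-x'|$, Pinsker's inequality gives
\[
\E|\cE^{s,x}_t-1|\le C\sqrt{t-s},\qquad \E|\cE^{s,x}_t-\cE^{s,x'}_t|\le C\sqrt{t-s}\,|x-x'|^\beta .
\]
We insert these bounds in $(P_{s,t}-R_{t-s})f(x)=\E[f(\Xi^{s,x}_t)(\cE^{s,x}_t-1)]$ and obtain
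\begin{equation}\label{PR}
\|(P_{s,t}-R_{t-s})f\|_\beta\le C\sqrt{t-s}\,\|f\|_\beta,\qquad\|P_{s,t}f\|_\beta\le C\|f\|_\beta .
\end{equation}
In particular $R_rP_{s+r,s+\tau}f\to P_{s,s+\tau}f$ uniformly as $r\to0$. Telescoping over dyadic $r$ yields
\[
P_{s,s+\tau}f=R_\tau f+\sum_{r<\tau}R_r\big[(P_{s+r,s+2r}-R_r)P_{s+2r,s+\tau}f\big].
\]
By \eqref{PR}, the bracket has H\"older norm at most $Cr^{1/2}\|f\|_\beta$. Now apply Lemma \ref{OU} to each term.
\end{proof}

\section{Pathwise uniqueness and Lipschitz dependence}\label{s4}

Fix $p\ge2$. For a bounded predictable $U$-valued process $K$, let $K^\tau_t$ be a jointly measurable version of $\E[K_t|\F_{t-\tau}]$ for $t\ge\tau$, and let $K^\tau_t=0$ for $t<\tau$. Set
\[
\cN(K)=\sum_\tau\tau^{1/2}\|K^\tau\|_{p,2}.
\]
This is finite because $K$ is bounded.

\begin{lemma}\label{mart}
Let $E$ be a separable Hilbert space and let $\Phi:[0,T]\to L(U;E)$ be deterministic, bounded and strongly measurable. Then
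\[
\Big\|\int_0^T\Phi(t)K_t\,dt\Big\|_p\le C_{p,T}\,\sup_t\|\Phi(t)\|\ \cN(K).
\]
\end{lemma}

\begin{proof}
Assume $\|\Phi(t)\|\le1$. Since $K_t$ is $\F_{t-}$-measurable, $K^\tau_t\to K_t$ as $\tau\to0$, for each $t>0$. By dominated convergence,
\[
K=K^1+\sum_{\tau<1}(K^\tau-K^{2\tau})\quad\text{in }L^p(\Omega;L^2(0,T;U)).
\]
The term $K^1$ contributes at most $\sqrt T\|K^1\|_{p,2}$. For $\tau<1$ let
\[
Z_i=\int_{[i\tau,(i+1)\tau)\cap[0,T]}\Phi(t)(K^\tau_t-K^{2\tau}_t)\,dt .
\]
Then $Z_i$ is $\F_{i\tau}$-measurable, and $\E[Z_i|\F_{(i-2)\tau}]=0$ for $i\ge2$. We apply Burkholder's inequality to the even and the odd indices separately, and then the Cauchy--Schwarz inequality in time:
\[
\Big\|\sum_iZ_i\Big\|_p\le C\Big\|\Big(\sum_i|Z_i|^2\Big)^{1/2}\Big\|_p\le C\tau^{1/2}\big(\|K^\tau\|_{p,2}+\|K^{2\tau}\|_{p,2}\big).
\]
It remains to sum over $\tau$.
\end{proof}

Let $X,Y$ be a pair of solutions with drift $b\in\cC^\beta$. Put $h=X_0-Y_0$, $D=X-Y$ and $K_t=b(t,X_t)-b(t,Y_t)$. Then
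\begin{equation}\label{D}
D_t=e^{tA}h+\int_0^te^{(t-s)A}GK_s\,ds .
\end{equation}
Proposition \ref{markov} and Lemma \ref{NL} give, for $t\ge\tau$,
\begin{equation}\label{Ktau}
|K^\tau_t|\le C\Big(q_\tau(D_{t-\tau})+\sum_rr^{1/2}q_r(D_{t-\tau})\Big).
\end{equation}
We write
\[
m_G(N,\tau)=\sup_{|u|\le1}m(N,\tau;Gu),\qquad S(h)=\sum_{N,\tau}N^{-\beta}\widehat m(N,\tau;h).
\]

\begin{proposition}\label{key}
If $\sum_{N,\tau}N^{-\beta}m_G(N,\tau)<\infty$, then
\[
\cN(K)\le C\,S(h),\qquad\sup_{t\le T}\|D_t\|_p\le M|h|+C\,S(h),
\]
where $C$ depends on $b$ only through $\|b\|_\beta$. In particular, pathwise uniqueness holds.
\end{proposition}

\begin{proof}
For $\lambda\ge0$ put $\widetilde K_t=e^{-\lambda t}K_t$. We have $e^{-\lambda t}\le e^{-\lambda(t-\tau)}$ and $\sum_\tau\tau^{1/2}<\infty$. Hence \eqref{Ktau} gives, with $C$ independent of $\lambda$,
\begin{equation}\label{a}
\cN(\widetilde K)\le C\sum_{N,\tau}N^{-\beta}\tau^{1/2}\big\|e^{-\lambda\cdot}\big(1\wedge|\Gamma_N(\tau)D|\big)\big\|_{p,2}.
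\end{equation}
Apply Lemma \ref{mart} to $\widetilde K$, with $E=L^2(0,T;H)$ and
\[
(\Phi(s)u)(t)=1_{\{t>s\}}\,\tau^{1/2}e^{-\lambda(t-s)}\Gamma_N(\tau)e^{(t-s)A}Gu .
\]
The norm of $\Phi(s)$ is at most $m_\lambda(N,\tau):=\min\{m_G(N,\tau),CN\lambda^{-1/2}\}$. By \eqref{D},
\begin{equation}\label{b}
\tau^{1/2}\big\|e^{-\lambda\cdot}\,\Gamma_N(\tau)(D-e^{\cdot A}h)\big\|_{p,2}\le C\,m_\lambda(N,\tau)\,\cN(\widetilde K).
\end{equation}
Combining \eqref{a} and \eqref{b}, we find
\[
\cN(\widetilde K)\le C\,S(h)+C\,\cN(\widetilde K)\sum_{N,\tau}N^{-\beta}m_\lambda(N,\tau).
\]
The last sum tends to zero as $\lambda\to\infty$, by dominated convergence. As $\cN(\widetilde K)<\infty$, the last term can be absorbed for a fixed large $\lambda$. This gives $\cN(K)\le e^{\lambda T}\cN(\widetilde K)\le CS(h)$. The second estimate follows from \eqref{D} and Lemma \ref{mart} with $E=H$. Finally, $S(0)=0$.
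\end{proof}

Let $0\le\beta'<\beta$ and $\theta=(\beta-\beta')/2$. From $\min\{N^{\beta'},N\sqrt s\}\le N^{\beta'+\theta}s^{\theta/2}$ we get
\begin{equation}\label{interp}
\sum_{N,\tau}N^{-\beta}\min\{N^{\beta'},N\sqrt{\tau\ell}\}\le C\ell^{\theta/2},\qquad\ell>0 .
\end{equation}
Since $m(N,\tau;h)\le CN\sqrt\tau|h|$, Proposition \ref{key} applies whenever $\beta>\beta_G$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Choose $\beta'\in(\beta_*,\beta)$. It suffices to treat $p>2/\theta$. By \eqref{interp}, $S(h)\le C|h|$. Thus $\cN(K)$ and $\sup_t\|D_t\|_p$ are at most $C|h|$.

Let $J\subset[0,T]$ be an interval of length at most $\ell$. Then
\[
\tau^{1/2}\|1_J\Gamma_N(\tau)D\|_{p,2}\le C\min\{N^{\beta'},N\sqrt{\tau\ell}\}\,|h|.
\]
The first bound follows from \eqref{b} with $\lambda=0$. The second follows from $\|\Gamma_N(\tau)\|\le MN$ and Minkowski's inequality. By \eqref{Ktau} and \eqref{interp}, $\cN(1_JK)\le C\ell^{\theta/2}|h|$. If $t_J$ is the right endpoint of $J$, Lemma \ref{mart} shows that
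\[
V_J=\int_Je^{(t_J-s)A}GK_s\,ds\qquad\text{satisfies}\qquad\|V_J\|_p\le C\ell^{\theta/2}|h|.
\]
Let $\mathcal D_j$ be the partition of $[0,T]$ into $2^j$ equal intervals. Up to a null set, every $[0,t]$ is a disjoint union of at most one interval from each $\mathcal D_j$. Therefore
\[
\Big\|\sup_t|D_t|\Big\|_p\le M|h|+M\sum_{j\ge0}\Big\|\max_{J\in\mathcal D_j}|V_J|\Big\|_p\le C|h|\sum_{j\ge0}2^{j/p-j\theta/2}\le C|h|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{modulus}: uniqueness and upper bound]
Strong well-posedness follows from Proposition \ref{key} and the Yamada--Watanabe theorem. Let $|h|\le r\le1/2$. Since $\widehat m\le\sqrt{\tau T}$, the terms of $S(h)$ with $N>r^{-1/\beta}$ or $\tau<r^2$ add up to at most $Cr$. There are $O(|\log r|^2)$ other terms, and each is at most $\mu_\beta(r)$. Finally, $\mu_\beta(r)\ge cr$: take $N=1$, a fixed small $\tau$, and multiples of a fixed vector.
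\end{proof}

\begin{remark}\rm
Proposition \ref{key} gives $(L_\beta)$ under \eqref{old} alone, so it covers every case verified in \cite[Section 5]{AMP}. Indeed, choose $\xi$ with $G^*\xi\ne0$. From $|G^*e^{tA^*}\xi|\le\|\Gamma(t)G\|\,|Q_t^{1/2}\xi|$ we get $\|\Gamma(t)G\|\ge ct^{-1/2}$ for small $t$. As $\|\Gamma(t)\|$ is nonincreasing, \eqref{old} and Lemma \ref{penal} imply
\[
\sum_{N,\tau}N^{-\beta}\sup_{|h|\le1}m(N,\tau;h)\le C\sum_\tau\tau^{1/2}\|\Gamma(\tau)\|^{1-\beta}<\infty .
\]
\end{remark}

\section{Necessary conditions}\label{s5}

\subsection{Drifts with random phases}

Fix a unit vector $u_0\in U$ with $Gu_0\ne0$. Choose $e_0\in H$ and $0<\delta_0\le1\wedge T$ such that
\begin{equation}\label{w}
w(s):=\<e_0,e^{sA}Gu_0\>\in[1,2],\qquad s\in[0,\delta_0].
\end{equation}
Fix also a nonzero continuous $\chi:\R\to[0,1]$ that vanishes outside $(\frac12,1)$. The first lemma moves the integral defining $\widehat m$ to a grid close to time zero.

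\begin{lemma}\label{grid}
Let $0<\delta\le\delta_0$, $N\ge1$, $\tau_0\in(0,1]$ and $h_0\in H$. There are $\tau>0$, an integer $n\ge1$ with $n\tau\le\delta$, and vectors $h,\xi_1,\dots,\xi_n$ such that $|h|\le|h_0|$,
\begin{equation}\label{xi}
\<(Q_\tau+N^{-2})\xi_j,\xi_j\>\le\tfrac1{64},
\end{equation}
and the numbers $a_j=\<\xi_j,e^{j\tau A}h\>$ lie in $[0,1]$ and satisfy
\[
\tau\Big(\sum_ja_j^2\Big)^{1/2}\ge c\,\delta\,\widehat m(N,\tau_0;h_0).
\]
Here $c$ depends only on $M$ and $T$.
\end{lemma}

\begin{proof}
Put $\tau=\tau_0\wedge\delta$ and $n=\lfloor\delta/\tau\rfloor$. Then $\tau\ge\delta\tau_0$ and $n\tau\ge\delta/2$. Since $Q_\tau\le Q_{\tau_0}$, the function
$F(s)=1\wedge|\Gamma_N(\tau)e^{(s+\tau_0-\tau)A}h_0|^2$
satisfies $\tau\int_0^TF\ge\delta\,\widehat m(N,\tau_0;h_0)^2$.

Cover $[0,T]$ by at most $3T/\delta$ intervals of length $n\tau$, and take one on which $\int F$ is largest. Averaging over the position of a grid of mesh $\tau$ in it, we find $s_0\le T+\tau$ with
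\[
\tau^2\sum_{j=1}^nF(s_0+(j-1)\tau)\ge\frac{\delta^2}{3T}\,\widehat m(N,\tau_0;h_0)^2 .
\]
Set
\[
h=M^{-1}e^{(s_0+\tau_0-\tau)A}h_0,\qquad y_j=\Gamma_N(\tau)e^{(j-1)\tau A}h,\qquad
\xi_j=\frac{(Q_\tau+N^{-2})^{-1/2}y_j}{8(1\vee|y_j|)}.
\]
These vectors satisfy \eqref{xi}. If $0<|y_j|<1$, replace $\xi_j$ by $\xi_j/|y_j|$, which still satisfies \eqref{xi}. If $|y_j|\ge1$, make the same replacement, which only decreases $\xi_j$. In all cases
\[
a_j=\tfrac18(1\wedge|y_j|)\ge(8M)^{-1}F(s_0+(j-1)\tau)^{1/2}.\qedhere
\]
\end{proof}

Let $n\tau\le\delta_0$, let $\xi_1,\dots,\xi_n$ satisfy \eqref{xi}, and let $0<\eps\le1$. Put $I_j=[(j-1)\tau,j\tau]$ and $\chi_j(t)=\chi(t/\tau-j+1)$. Define
\begin{equation}\label{drift}
b(t,x)=\eps\chi_j(t)\cos\big(\theta_j+\<\xi_j,e^{(j\tau-t)A}x\>\big)\,u_0,\qquad t\in I_j,
\end{equation}
and $b=0$ for $t>n\tau$. This drift is continuous and vanishes outside $[\tau/2,n\tau]$. It is bounded by $\eps$ and has Lipschitz constant at most $\eps MN$. Consequently, for all phases $\theta_j$,
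\begin{equation}\label{norm}
\|b\|_\beta\le3M\eps N^\beta .
\end{equation}

Now take the $\theta_j$ independent, uniform on $[0,2\pi]$, and independent of $W$. For $h\in H$, let $X,Y$ be the solutions from $h$ and $0$. Put
\[
D=X-Y,\qquad\Delta_j=\<\xi_j,e^{\tau A}D_{(j-1)\tau}\>,\qquad a_j=\<\xi_j,e^{j\tau A}h\>.
\]
In the next lemma, expectations also average over the phases.

\begin{lemma}\label{phase}
We have $\E\Delta_j=a_j$ and, for $p>1$,
\begin{align}
\sum_j\E|\Delta_j-a_j|^2&\le4\eps^2m_G(N,\tau)^2\sum_j\E\Delta_j^2,\label{feed}\\
\|D_{n\tau}\|_p&\ge c\,\eps\tau\Big(\sum_j\big(\E|e^{i\Delta_j}-1|\big)^2\Big)^{1/2},\label{low}
\end{align}
where $c>0$ depends only on $p$, $\chi$ and $e_0$.
\end{lemma}

\begin{proof}
Put $\eta_j(s)=G^*e^{(j\tau-s)A^*}\xi_j$, so that $\int_{I_j}|\eta_j|^2\le1/64$. By the mild formula, along any solution the argument of the cosine in \eqref{drift} solves, on $I_j$, the scalar equation
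\[
d\varphi=\eps\chi_j\<\eta_j,u_0\>\cos\varphi\,dt+\<\eta_j,dW\>.
\]
Let $\varphi_j(t,\phi)$ be its solution with initial value $\phi$. The map $\phi\mapsto\cos\varphi_j(t,\phi)$ is $2\pi$-periodic. By Gronwall's lemma it has Lipschitz constant at most $e^{1/8}<2$. Also
\begin{equation}\label{quarter}
\E|\varphi_j(t,\phi)-\phi|\le\tfrac18+\tfrac18=\tfrac14 .
\end{equation}

Let $\cG_j$ be generated by $\theta_1,\dots,\theta_j$ and $(W_s)_{s\le j\tau}$. The initial phase of $Y$ on $I_j$ is $\vartheta_j=\theta_j+\<\xi_j,e^{\tau A}Y_{(j-1)\tau}\>$, and that of $X$ is $\vartheta_j+\Delta_j$. Modulo $2\pi$, the variable $\vartheta_j$ is uniform, and $\vartheta_j$, $\varphi_j$ and $\cG_{j-1}$ are independent. The variable $\Delta_j$ is $\cG_{j-1}$-measurable. On $I_j$ we have $b(t,X_t)-b(t,Y_t)=\kappa_tu_0$, with
\[
\kappa_t=\eps\chi_j(t)\big[\cos\varphi_j(t,\vartheta_j+\Delta_j)-\cos\varphi_j(t,\vartheta_j)\big].
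\]
It follows that $\E[\kappa_t|\cG_{j-1}]=0$ and $|\kappa_t|\le2\eps|\Delta_j|$. Thus
\[
\Delta_j-a_j=\sum_{l<j}\int_{I_l}\<\xi_j,e^{(j\tau-t)A}Gu_0\>\kappa_t\,dt
\]
is a sum of martingale differences, and $\E\Delta_j=a_j$. By \eqref{xi}, $|\<\xi_j,e^{\tau A}y\>|\le|\Gamma_N(\tau)y|$ for all $y$. Hence
\[
\E|\Delta_j-a_j|^2\le4\eps^2\sum_{l<j}\E\Delta_l^2\ \tau\int_{I_l}|\Gamma_N(\tau)e^{((j-1)\tau-t)A}Gu_0|^2dt .
\]
Summing over $j$ gives \eqref{feed}.

Similarly, $\<e_0,D_{n\tau}\>=\<e_0,e^{n\tau A}h\>+\sum_jZ_j$, where the $Z_j=\int_{I_j}w(n\tau-t)\kappa_t\,dt$ are martingale differences. A translation of the uniform phase gives
\[
\E[Z_je^{-i\vartheta_j}|\cG_{j-1}]=(e^{i\Delta_j}-1)\,\eps\int_{I_j}w(n\tau-t)\chi_j(t)\,\E\big[e^{-i\vartheta_j}\cos\varphi_j(t,\vartheta_j)\big]dt .
\]
By \eqref{quarter}, the last expectation has real part at least $\frac12-\frac14$. Therefore $\E|Z_j|\ge c\eps\tau\,\E|e^{i\Delta_j}-1|$. The inequalities of Burkholder and Jensen give
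\[
\|\<e_0,D_{n\tau}\>\|_p\ge c\,\E\Big(\sum_jZ_j^2\Big)^{1/2}\ge c\Big(\sum_j(\E|Z_j|)^2\Big)^{1/2},
\]
which proves \eqref{low}.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
\emph{Step I: one scale.} Fix $\delta\le\delta_0$, $\eps_0\in(0,1]$ and $p>1$. Given $N$ and $\tau_0$, take $h_0\neq0$ so small that $\widehat m(N,\tau_0;h_0)=m(N,\tau_0;h_0)$. Apply Lemma \ref{grid}, and use the drift \eqref{drift} with $\eps=\eps_0N^{-\beta}$ and the initial datum $\lambda h$.

The drift is Lipschitz uniformly in the phases. So for all small $\lambda>0$ we have $|\Delta_j|\le1$ almost surely, and then
\[
\E|e^{i\Delta_j}-1|\ge\tfrac12\E|\Delta_j|\ge\tfrac12|\E\Delta_j|=\tfrac12\lambda a_j ,
\]
with $a_j$ as in Lemma \ref{grid}. By \eqref{low} and $|h|\le|h_0|$,
\[
\|D_{n\tau}\|_p\ge c\,\delta\eps_0\,\frac{N^{-\beta}m(N,\tau_0;h_0)}{|h_0|}\,|\lambda h| .
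\]
By Fubini's theorem the same bound holds for some deterministic phases. By assumption, the fraction can be made as large as we wish.

\emph{Step II: all scales.} Fix $\eps_1\in(0,1]$ and put $\delta_1=\delta_0$. Suppose that $\delta_n$ is given. Step I and \eqref{norm} provide times $0<s_n<t_n\le\delta_n$, a drift $b_n$ and a vector $h_n$ with the following properties.
\begin{itemize}
\item The drift $b_n$ vanishes outside $[s_n,t_n]$, has a finite Lipschitz constant $L_n$, and satisfies $\|b_n\|_\beta\le2^{-n}\eps_1$.
\item We have $0<|h_n|\le1/n$, and the solutions $Y^{n,x}$ with drift $b_n$ satisfy
\[
\|Y^{n,h_n}_{t_n}-Y^{n,0}_{t_n}\|_{1+1/n}\ge(n+1)|h_n| .
\]
\end{itemize}
Choose $0<\delta_{n+1}\le s_n$ so small that $M\|G\|\delta_{n+1}e^{M\|G\|L_n}\le|h_n|/2$.

The sum $b=\sum_nb_n$ belongs to $\cC^\beta$ and has norm at most $\eps_1$. On $[0,t_n]$, the difference $b-b_n$ is bounded by $1$ and vanishes after time $\delta_{n+1}$. Let $X^x$ be any solution with drift $b$, and construct $Y^{n,x}$ with the same noise. Gronwall's lemma gives $|X^x_{t_n}-Y^{n,x}_{t_n}|\le|h_n|/2$. Thus every pair of solutions satisfies $\|X^{h_n}_{t_n}-X^0_{t_n}\|_p\ge n|h_n|$ as soon as $1+1/n\le p$.
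\end{proof}

\begin{proof}[Proof of Theorem \ref{modulus}: lower bound]
Let $|h_0|\le r$ and apply Lemma \ref{grid} with $\delta=\delta_0$. Take $\eps=\eps_0N^{-\beta}$. Since $\beta>\beta_G$, we can fix $\eps_0>0$ so that $\|b\|_\beta\le1$ and $2\eps\,m_G(N,\tau)\le1/5$ for all $N,\tau$.

Write $|a|=(\sum a_j^2)^{1/2}$. By \eqref{feed} and the triangle inequality, $(\sum\E|\Delta_j-a_j|^2)^{1/2}\le|a|/4$. As $0\le a_j\le1$,
\[
\tfrac12a_j\le|e^{ia_j}-1|\le\E|e^{i\Delta_j}-1|+\E|\Delta_j-a_j| .
\]
Hence \eqref{low} gives $\|D_{n\tau}\|_2\ge c\eps\tau|a|\ge cN^{-\beta}\widehat m(N,\tau_0;h_0)$. We fix the phases by Fubini's theorem and take the supremum over $N,\tau_0,h_0$.
\end{proof}

\subsection{Null controllability}

\begin{proof}[Proof of Theorem \ref{control}]
Suppose $\|\Gamma(t)\|\le Ct^{-\sigma}$ on $(0,1]$. Then $\sigma\ge1/2$, because $\|Q_t\|\le Ct$. By Lemma \ref{penal},
\[
m(N,\tau;h)\le C\tau^{1/2}\min\{N,\tau^{-\sigma}\}|h|\le CN^{1-1/(2\sigma)}|h| .
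\]
So $\beta_*\le1-1/(2\sigma)<1$, and Theorem \ref{main}(i) applies.

Conversely, suppose that $m(N,\tau;h)\le CN^\beta|h|$ for some $\beta<1$. This holds under $(L_\beta)$, by Theorem \ref{main}(ii), and for every $\beta\in(\beta_*,1)$. We show that $\|\Gamma(t)\|\le Ct^{-\sigma}$ with $\sigma=1/(1-\beta)$, which completes the proof. The iteration is of Lebeau--Robbiano type; compare \cite{Mi}.

Let $y\in H$ and $\tau\le1\wedge T$. There is $s\in[0,\tau]$ with $|\Gamma_N(\tau)e^{sA}y|\le CN^\beta\tau^{-1}|y|$. Use the minimizer of Lemma \ref{penal} on $[s,s+\tau]$, and the zero control on the rest of $[0,2\tau]$. This control has norm at most $CN^\beta\tau^{-1}|y|$, and $|z(2\tau)|\le CN^{\beta-1}\tau^{-1}|y|$. Taking $N=(C_1/\tau)^\sigma$ with $C_1$ large, we obtain
\[
\|v\|_{L^2}\le C\tau^{-\sigma}|y|,\qquad|z(2\tau)|\le2^{-\sigma-1}|y| .
\]
For $t\le1\wedge T$, repeat this on consecutive intervals with $\tau_j=2^{-j-2}t$, $j\ge0$. Their total length is $t$. The full control has norm at most
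\[
C\sum_j\tau_j^{-\sigma}2^{-j(\sigma+1)}|y|\le Ct^{-\sigma}|y|,
\]
and $z(t)=0$ by continuity.
\end{proof}

\section{Applications}\label{s6}

\subsection{Equations with a spectral decomposition}

Both models have the following structure.

\begin{hypothesis}\label{diag}
The spaces $H=\bigoplus_{n\ge1}H_n$ and $U=\bigoplus_{n\ge1}U_n$ are orthogonal sums of finite dimensional subspaces, with $e^{tA}H_n\subset H_n$, $GU_n\subset H_n$ and $g_n:=\|G|_{U_n}\|>0$. There are $k\in\{0,1\}$ and numbers $d_n\ge c$ such that, for $h\in H_n$ and $t>0$,
\[
e^{-d_nt}|h|\le|e^{tA}h|\le Ce^{-cd_nt}|h|,\qquad
|\Gamma(t)h|\le Cg_n^{-1}t^{-1/2}\big(1+(d_nt)^{-k}\big)|h| .
\]
\end{hypothesis}

Put $N_n=g_n^{-1}d_n^{1/2}$ and, with $\sup\emptyset=0$,
\[
c_j=\sup\{N_n^{1-\beta}/d_n:\ 2^j\le d_n<2^{j+1}\},\qquad j\in\mathbb Z .
\]

\begin{proposition}\label{exact}
Assume Hypothesis \ref{diag}. Then $\beta_G\le\frac{2k}{2k+1}$. For $\frac{2k}{2k+1}<\beta<1$, property $(L_\beta)$ holds if and only if $\sum_jc_j^2<\infty$.
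\end{proposition}

\begin{proof}
\emph{Sufficiency.} For $h\in H_n$, $d=d_n$ and $g=g_n$, Lemma \ref{penal} gives
\begin{equation}\label{block}
|\Gamma_N(\tau)e^{sA}h|\le Ce^{-cds}\min\big\{Ne^{-cd\tau},\ g^{-1}\tau^{-1/2}(1+(d\tau)^{-k})\big\}|h| .
\end{equation}
For $x,y>0$, both the supremum and the dyadic sum over $N$ of $N^{-\beta}\min\{Nx,y\}$ are at most $Cx^\beta y^{1-\beta}$. So the supremum and the sum over $N$ of $N^{-\beta}m(N,\tau;h)$ are at most
\begin{equation}\label{psi}
C\,\frac{(g^{-1}d^{1/2})^{1-\beta}}{d}\,\psi(d\tau)\,|h|,\qquad\psi(x)=x^{\beta/2}(1+x^{-k})^{1-\beta}e^{-c\beta x}.
\end{equation}
Since $\beta/2>k(1-\beta)$, the function $\psi$ is bounded and $\sum_\tau\psi(d\tau)\le C$.

For $h=Gu$ with $u\in U_n$, the bound \eqref{psi} is at most $Cg_n^\beta d_n^{-(1+\beta)/2}|u|\le C|u|$. The operators $\Gamma_N(\tau)e^{sA}$ preserve the orthogonal blocks, so $m_G(N,\tau)\le CN^\beta$. This holds for every $\beta\in(\frac{2k}{2k+1},1)$, which proves the claim on $\beta_G$.

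Assume $\sum c_j^2<\infty$. Let $h^{(j)}$ be the projection of $h\in H$ on the blocks with $2^j\le d_n<2^{j+1}$. By orthogonality, \eqref{block} and \eqref{psi} hold for $h^{(j)}$, with $d=2^j$ and $g$ the infimum of the corresponding $g_n$. Hence $S(h)\le C\sum_jc_j|h^{(j)}|\le C|h|$, and Proposition \ref{key} gives $(L_\beta)$.

\emph{Necessity.} In \eqref{w} take $u_0\in U_1$ and $e_0\in H_1$. Let $\Pi$ be the projection on $H_1^\perp$ and put $\Xi=\Pi\Xi^{0,0}$. Consider drifts $b=f(t,\Pi x)u_0$, where $f$ is in the scalar version of $\cC^\beta$. For $h\in H_1^\perp$ we have $\Pi X^h_t=\Xi_t+e^{tA}h$, and therefore
\[
\<e_0,X^h_{\delta_0}-X^0_{\delta_0}\>=\int_0^{\delta_0}w(\delta_0-t)\big[f(t,\Xi_t+e^{tA}h)-f(t,\Xi_t)\big]dt .
\]
This is a bounded linear function of $f$ with values in $L^2(\Omega)$. Suppose $(L_\beta)$ holds. By the Banach--Steinhaus theorem, its norm is at most $C\|f\|_\beta|h|$. Differentiating in $h$, we obtain for $f$ with bounded continuous gradient
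\begin{equation}\label{linear}
\Big\|\int_0^{\delta_0}w(\delta_0-t)\<\nabla f(t,\Xi_t),e^{tA}h\>\,dt\Big\|_2\le C\|f\|_\beta|h|,\qquad h\in H_1^\perp .
\end{equation}
This implication is valid for every $\beta\in(0,1)$.

Take finitely many $n_l\ge2$ with $d_{n_{l+1}}\ge2d_{n_l}$, and unit vectors $h_l\in H_{n_l}$. Put $\tau_l=c_*/d_{n_l}$, where $c_*=\delta_0\inf_nd_n$, and $\xi_l=N_{n_l}e^{\tau_lA}h_l$. Define
\[
f(t,x)=\sum_lN_{n_l}^{-\beta}\chi(t/\tau_l)\sin\<\xi_l,e^{(\tau_l-t)A}x\> .
\]
At most one term is nonzero at each time, and $\inf_nN_n>0$. Hence $\|f\|_\beta\le C$. The centred Gaussian variable $\<\xi_l,e^{(\tau_l-t)A}\Xi_t\>$ has variance at most $CN_{n_l}^2g_{n_l}^2\tau_l\le C$, so the mean of its cosine is at least $c$. Moreover $\<\xi_l,e^{\tau_lA}h_l\>\ge cN_{n_l}$.

For $h=\sum_lx_lh_l$ with $x_l\ge0$, the integral in \eqref{linear} thus has mean at least $c\sum_lx_lN_{n_l}^{1-\beta}/d_{n_l}$. It follows that $\sum_l(N_{n_l}^{1-\beta}/d_{n_l})^2\le C$. Choosing one block for each even $j$, and then for each odd $j$, gives $\sum_jc_j^2<\infty$.
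\end{proof}

\begin{corollary}\label{power}
Assume in addition that $N_n\to\infty$ and that $d_n$ is comparable to $N_n^\nu$ for some $\nu\ge0$. Let $\frac{2k}{2k+1}<\beta<1$. Then $(L_\beta)$ holds if and only if $\beta+\nu>1$. If $\beta+\nu\le1$, then
\[
\sup\{\theta:\ \omega_\beta(r)=O(r^\theta)\text{ as }r\to0\}=\beta+\nu .
\]
\end{corollary}

\begin{proof}
The ratio $N_n^{1-\beta}/d_n$ is comparable to $N_n^{1-\beta-\nu}$. So $c_j$ decays geometrically if $\beta+\nu>1$, and $\sum c_j^2=\infty$ otherwise.

Let $\beta+\nu\le1$. By Theorem \ref{modulus} it suffices to estimate $\mu_\beta$. If $\nu=0$, we use the general bound $\mu_\beta(r)\le C\sup_NN^{-\beta}(1\wedge Nr)\le Cr^\beta$. If $\nu>0$, take $\beta<\theta<\beta+\nu$. We apply $1\wedge x\le x^\theta$ and $\min\{x,y\}^\theta\le x^\beta y^{\theta-\beta}$ in \eqref{block}, and get
\[
N^{-\beta}\widehat m(N,\tau;h^{(j)})\le C\,2^{-j+j(\theta-\beta)/\nu}|h|^\theta .
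\]
Since $\widehat m$ is subadditive in $h$, this gives $\mu_\beta(r)\le Cr^\theta$.

For the converse take $N=N_n$, $\tau=c_*/d_n$ and $h\in H_n$ with $|h|=1/N_n$. On $H_n$ we have $Q_\tau\le CN^{-2}$, so $|\Gamma_N(\tau)e^{sA}h|\ge c$ for $s\le\tau$. Hence $\mu_\beta(1/N_n)\ge cN_n^{-\beta}\tau\ge cN_n^{-\beta-\nu}$.
\end{proof}

\subsection{Stochastic damped Euler--Bernoulli beam equations}

Let $\Lambda$ be a positive self-adjoint operator on $U$ with a basis of eigenvectors and eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. For $\rho>0$, $\alpha\in[0,\frac12]$ and $\gamma\ge0$, consider
\begin{equation}\label{beam}
\ddot y=-\Lambda y-\rho\Lambda^\alpha\dot y+\Lambda^{-\gamma}b(t,y,\dot y)+\Lambda^{-\gamma}\dot W
\end{equation}
in $H=D(\Lambda^{1/2})\times U$. We assume $\sum_n\lambda_n^{-2\gamma-(1-\epsilon)\alpha}<\infty$ for some $\epsilon\in(0,1)$. By Appendix \ref{app}, Hypothesis \ref{diag} holds with $k=1$, $d_n=\rho\lambda_n^\alpha$ and $g_n=\lambda_n^{-\gamma}$. The summability assumption then gives Hypothesis \ref{hyp}.

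\begin{theorem}\label{thbeam}
Equation \eqref{beam} is strongly well posed for every $b\in\cC^\beta$ with $\beta>2/3$. Property $(L_\beta)$ holds if and only if
\[
\beta>\max\Big\{\frac23,\ \frac{2\gamma-\alpha}{2\gamma+\alpha}\Big\}.
\]
If $\beta>2/3$ and $(L_\beta)$ fails, the optimal H\"older exponent in the sense of Corollary \ref{power} is $\beta+\frac{2\alpha}{2\gamma+\alpha}$.
\end{theorem}

\begin{proof}
For $\beta>2/3$, use Proposition \ref{exact}, Theorem \ref{modulus} and Corollary \ref{power} with $\nu=2\alpha/(2\gamma+\alpha)$. Since $\cC^{2/3}\subset\cC^\beta$ for $\beta\le2/3$, it remains to disprove \eqref{linear} at $\beta=2/3$.

Let $\xi$ be a unit vector of $H_2$ with zero velocity. Then $G^*\xi=0$, so $\<Q_\tau\xi,\xi\>\le C\tau^3$. Choose $\delta\le\delta_0$ with $\<\xi,e^{tA}\xi\>\ge1/2$ on $[0,\delta]$. With $\tau_l=4^{-l}\delta$ and independent uniform phases $\theta_{lj}$, put
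\[
f(t,x)=\sum_{l=1}^L\sum_{j=1}^{4^l}4^{-l}\chi(t/\tau_l-j+1)\cos\big(\theta_{lj}+8^l\<\xi,e^{(j\tau_l-t)A}x\>\big).
\]
As $\sum_l4^{-l}\min\{1,8^lr\}\le Cr^{2/3}$, we have $\|f\|_{2/3}\le C$, uniformly in $L$ and in the phases.

Take $h=\xi$ in \eqref{linear}. After averaging over the phases, the contributions of different pairs $(l,j)$ are orthogonal. On the support of the term $(l,j)$, the increments of $Z_t=8^l\<\xi,e^{(j\tau_l-t)A}\Xi_t\>$ are centred Gaussian with variance at most $C64^l\tau_l^3\le C$. Therefore
\[
\E[\sin(\theta_{lj}+Z_t)\sin(\theta_{lj}+Z_s)]=\tfrac12\E\cos(Z_t-Z_s)\ge c .
\]
That term thus has second moment at least $c(2^l\tau_l)^2\ge c4^{-l}$. The total is at least $cL$, which contradicts \eqref{linear} for large $L$.
\end{proof}

\begin{remark}\label{correct}\rm
In the arXiv version of \cite{AMP}, Section 6.2, estimate \eqref{lip} is stated for all $\alpha\in[0,\frac12]$, $\gamma\in(\frac18,\frac14)$ and $\beta>8\gamma/(1+4\gamma)$. Such $\beta$ exceed $2/3$, so Theorem \ref{thbeam} confirms the pathwise uniqueness asserted there. The Lipschitz estimate, however, fails for small $\alpha$. The discrepancy lies in the bound $\|\Gamma(t)\|\le Ct^{-1/2-2\gamma}$ of \cite[Appendix A]{AMP}. For example, when $\alpha=0$ the operator $e^{tA}$ is onto while $Q_t^{1/2}$ is compact, so the system is not null controllable.
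\end{remark}

\subsection{Semilinear stochastic heat equations}

Let $A=\Delta$ be the Dirichlet Laplacian on a $d$-dimensional cube, with $H=U=L^2$, or the periodic Laplacian on functions of mean zero. Denote the eigenvalues of $-\Delta$ by $\lambda_n$. Consider
\begin{equation}\label{heat}
dX_t=\Delta X_t\,dt+(-\Delta)^{-\gamma/2}b(t,X_t)\,dt+(-\Delta)^{-\gamma/2}dW_t,
\end{equation}
where $\gamma\ge0$ and $\gamma>d/2-1$, so that Hypothesis \ref{hyp} holds.

\begin{theorem}\label{thheat}
In every dimension, \eqref{heat} is strongly well posed for all $\beta\in(0,1)$ and $b\in\cC^\beta$. Property $(L_\beta)$ holds if and only if $\beta>\frac{\gamma-1}{\gamma+1}$. Otherwise the optimal H\"older exponent in the sense of Corollary \ref{power} is $\beta+\frac2{1+\gamma}$.
\end{theorem}

\begin{proof}
Put $g_n=\lambda_n^{-\gamma/2}$. On the $n$-th mode,
\begin{equation}\label{heatG}
|\Gamma(t)h|^2=\frac{2\lambda_n}{g_n^2(e^{2\lambda_nt}-1)}|h|^2\le\frac{|h|^2}{g_n^2t}.
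\end{equation}
So Hypothesis \ref{diag} holds with $k=0$ and $d_n=\lambda_n$. Apply Proposition \ref{exact}, Theorem \ref{modulus} and Corollary \ref{power} with $\nu=2/(1+\gamma)$.
\end{proof}

\begin{remark}\label{ends}\rm
(i) By \eqref{heatG}, the heat equation has $\sigma_*=(1+\gamma)/2$. For $\gamma=2$ this gives $\sigma_*=3/2$ and $\beta_*=1/3$. The beam equation with $\alpha=1/2$ and $\gamma=0$ has $\sigma_*\le3/2$ and $\beta_*=2/3$, hence $\sigma_*=3/2$ by \eqref{sigma}. Both bounds in \eqref{sigma} are therefore attained at the same $\sigma_*$.

(ii) In Theorems \ref{thbeam} and \ref{thheat}, the Lipschitz estimate fails at $\beta=\beta_*$ whenever $0<\beta_*<1$. It can also hold there. In \eqref{heat} take $\gamma>1$ and replace $g_n$ by $\lambda_n^{-\gamma/2}\log^a(2+\lambda_n)$. By Proposition \ref{exact}, $(L_\beta)$ still fails for $\beta<\frac{\gamma-1}{\gamma+1}$. At equality $c_j=O(j^{-a(1-\beta)})$, so $(L_\beta)$ holds if $a(1-\beta)>1/2$.
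\end{remark}

\appendix
\section{Energy estimates for the beam equation}\label{app}

We verify Hypothesis \ref{diag} for \eqref{beam}. Fix a mode and write $a=\lambda_n^{1/2}$, $d=d_n$, $g=g_n$. Since $\alpha\le1/2$, we have $d/a\le B:=\rho\lambda_1^{\alpha-1/2}$. Let $z$ solve $\ddot z+d\dot z+a^2z=0$ with initial state $h$, and put $x=az$, $v=\dot z$. Then $|e^{tA}h|^2=x^2+v^2$ has derivative $-2dv^2$. Hence $e^{-dt}|h|\le|e^{tA}h|\le|h|$.

For the decay, let $\kappa=(1+B^2)^{-1}$ and $V=x^2+v^2+\kappa(d/a)xv$. Since $\kappa d/a\le1/2$, the function $V$ is comparable to $x^2+v^2$. Moreover
\[
\dot V=-d\big[(2-\kappa)v^2+\kappa x^2+\kappa(d/a)xv\big]\le-d\big(\tfrac\kappa2x^2+v^2\big)\le-cdV .
\]
This gives $|e^{tA}h|\le Ce^{-cdt}|h|$, uniformly in $n$.

For the control estimate, let $\psi$ be smooth on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$. The trajectory $y(s)=\psi(s/t)z(s)$ joins $h$ to zero in time $t$. It solves $\ddot y+d\dot y+a^2y=gu$ with
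\[
gu=2t^{-1}\psi'\dot z+(t^{-2}\psi''+dt^{-1}\psi')z .
\]
Since $|\dot z|\le|h|$, $|z|\le|h|/a$ and $d\le Ba$, we conclude that
\[
|\Gamma(t)h|\le\|u\|_{L^2(0,t)}\le Cg^{-1}t^{-1/2}\big(1+(dt)^{-1}\big)|h| .
\]

\end{document}
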